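# Parameterized Local Search for Euclidean TSP: When the Square Root of the Search Radius Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-neighbor* of a traveling salesperson tour is a tour obtained by replacing at most $k$ edges. In LS Euclidean TSP, one is given a tour through $n$ points in the plane and asks whether it has a shorter $k$-neighbor. Marx (2008) proved that this question is W[1]-hard with respect to $k$ for general metrics and left the plane open. We show that it is W[1]-hard in the plane and, assuming the ETH, not solvable in $f(k)\cdot n^{o(k/\log k)}$ time. To run a local search, however, it is enough to solve the *permissive* problem, in which any shorter tour may be returned. We solve the permissive problem in $n^{O(\sqrt k)}$ time. This exponent is optimal: the permissive problem is also W[1]-hard and, assuming the ETH, not solvable in $f(k)\cdot n^{o(\sqrt k)}$ time.

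## 1 Introduction

Local search improves a solution by small changes until no such change helps. The user chooses the size $k$ of the permitted changes, the *search radius*. A larger radius gives better local optima but makes each step more expensive. Parameterized local search asks how fast this cost has to grow. Brute force takes $n^{O(k)}$ time, and one hopes for $f(k)\cdot n^{O(1)}$ time. Often W[1]-hardness rules this out, and one turns to inputs with additional structure [7]. Komusiewicz and Morawietz [12] do this for Vertex Cover and several graph parameters. They propose studying further problems, and they ask when permissive local search is easier than strict local search.

We consider a classical local search algorithm, $k$-Opt for TSP, on points in the Euclidean plane. For general metrics, Marx [14] showed that searching the $k$-neighborhood is W[1]-hard. Guo et al. [10] excluded $f(k)\cdot n^{o(k/\log k)}$ time under the Exponential Time Hypothesis (ETH), and Bonnet et al. [2] extended this to permissive algorithms on subcubic graphs. On the positive side, de Berg et al. [1] achieved $O(n^{\lfloor 2k/3\rfloor+1})$ time, and Cygan et al. [5] reduced the exponent to $(1/4+o(1))k$. Marx left open whether the problem is fixed-parameter tractable in the plane. To our knowledge, neither hardness nor an algorithm with exponent $o(k)$ was known there. These results, like ours, concern a single step. The number of steps can be exponential already for $k=2$ [6, 11].

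**Our Setting.** A *strict* algorithm decides whether the given tour has a shorter $k$-neighbor. A *permissive* algorithm [17] either returns some shorter tour or correctly reports that no $k$-neighbor is shorter. Repeated calls to a permissive algorithm therefore end in a $k$-optimal tour. Permissive search is known to be easier than strict search for Vertex Cover on some sparse graphs [9].

**Our Results.** We show that both versions are W[1]-hard in the plane, but that they need very different exponents; see Table 1.

| | Upper bound | Lower bound |
|---|---|---|
| General metrics, strict | $n^{(1/4+o(1))k}$ [5] | $n^{\Omega(k/\log k)}$ [10] |
| Plane, strict | $n^{(1/4+o(1))k}$ [5] | $n^{\Omega(k/\log k)}$ (Theorem 5.5) |
| Plane, permissive | $n^{O(\sqrt k)}$ (Theorem 4.1) | $n^{\Omega(\sqrt k)}$ (Theorem 5.4) |

*Table 1. Time for one step, up to factors depending only on $k$. A lower bound $n^{\Omega(x)}$ means that $f(k)\cdot n^{o(x)}$ time is impossible unless the ETH fails.*

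The algorithm exploits that two closed curves that cross can be merged for free. Hence it need not determine the order of the removed edges along the tour. It only has to certify that the new drawing is connected, and we show that this has a *plane* certificate of size $O(k)$. We find the certificate with Voronoi separators, a technique of Marx and Pilipczuk [16]. The size bound uses a packing property of 2-optimal tours, versions of which appear in [3, 20].

Both lower bounds use one construction. The tour consists of dense chains of cities, as in Papadimitriou's NP-hardness proof [19], interrupted by a few longer edges. Improving the tour requires rerouting one very long edge through many of the others. In the strict case, the order of these edges along the tour encodes comparisons, as in [14]. In the permissive case, crossings encode them.

## 2 Preliminaries

We write $[r]:=\{1,\dots,r\}$. The distance between points $p$ and $q$ is $|pq|$, and $\|F\|$ is the total length of a multiset $F$ of segments.

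**Local Search for Euclidean TSP.** Let $P$ be a set of $n$ points in the plane, the *cities*. A *tour* is a Hamiltonian cycle on $P$, drawn with straight segments. A tour $T'$ is a *$k$-neighbor* of $T$ if it misses at most $k$ edges of $T$. A tour is *$k$-optimal* if it has no shorter $k$-neighbor.

> **LS Euclidean TSP**
> **Input:** A set $P$ of cities, a tour $T$, and an integer $k\ge 2$.
> **Question:** Does $T$ have a shorter $k$-neighbor?

> **Permissive LS Euclidean TSP**
> **Input:** A set $P$ of cities, a tour $T$, and an integer $k\ge 2$.
> **Task:** Output a tour shorter than $T$, or correctly report that $T$ is $k$-optimal.

We state the algorithm for the real RAM and discuss bit complexity at the end of Section 4.

**Known Results.** We use the following three results.

1. *Planar separators* [13]. Every planar graph with $s$ vertices and nonnegative vertex weights has a set of at most $\sqrt{8s}$ vertices whose deletion leaves only components with at most $2/3$ of the total weight.
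2. *Grid Tiling with $\le$* [4, 18]. The input consists of nonempty sets $S_{p,q}\subseteq[n_0]^2$ for $p,q\in[\kappa]$. One has to choose $s_{p,q}\in S_{p,q}$ such that the first coordinate is nondecreasing in $p$ and the second is nondecreasing in $q$. This problem is W[1]-hard with respect to $\kappa$ and has no $f(\kappa)\cdot n_0^{o(\kappa)}$-time algorithm unless the ETH fails.
3. *Partitioned Subgraph Isomorphism* [15]. The input consists of a graph $H$ with $\ell$ edges and a graph $G$ with vertex partition $(V_i)_{i\in V(H)}$. One has to choose $v_i\in V_i$ such that $v_iv_j\in E(G)$ for all $ij\in E(H)$. This problem has no $f(\ell)\cdot|V(G)|^{o(\ell/\log\ell)}$-time algorithm unless the ETH fails.

## 3 Basic Observations

Following an Euler tour and skipping superfluous visits gives the following.

**Observation 3.1.** *Let $M$ be a connected straight-line multigraph with even degrees whose vertices include all cities. In polynomial time, one can compute a tour of length at most $\|M\|$. If all vertices are cities, $t$ of them have degree four, and the others have degree two, then this tour misses at most $2t$ edges of $M$.*

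**Properties of 2-Optimal Tours.** A set of directed segments is *stable* if any two members $ab$ and $cd$ satisfy $|ac|+|bd|\ge|ab|+|cd|$. A directed tour is 2-optimal if and only if its edge set is stable. The next fact goes back to Flood [8]; we include a proof that covers collinear cities.

**Lemma 3.2.** *If the cities are not all collinear, then every 2-optimal tour is a simple polygon.*

*Proof.* Suppose that an edge $cd$ meets another edge $ab$ in an interior point $x$ of $ab$. By stability and the triangle inequality, $x$ lies on the segments $ac$ and $bd$. Hence $cd$ is collinear with $ab$, has the opposite direction, and overlaps it.

Consider the union of all tour edges on this line, and let $I$ be its component containing $ab$. A city in the interior of $I$ either is interior to an edge on the line or has such an edge on each side. In both cases, its two edges lie on the line. Thus the tour can leave $I$ only at the ends of $I$, so the edges in $I$ form one path between these ends. This path traverses a generic point of the overlap at least three times, and hence twice in the same direction. This contradicts the first paragraph. ∎

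**Lemma 3.3.** *A segment of length $\ell>0$ meets at most 60 members of length at least $\ell$ of any stable set.*

*Proof.* Choose an intersection point for each such member. Classify the members by the fifth of the segment containing this point, by the $60^\circ$ sector containing their direction, and by whether their head or their tail is at distance at least $\ell/2$ from the point.

Suppose that $ab$ and $cd$, with chosen points $x$ and $y$, are in the same class. Since their directions differ by at most $60^\circ$,
$$|ac|\le|xy|+\max(|ax|,|cy|)\quad\text{and}\quad|bd|\le|xy|+\max(|bx|,|dy|).$$
One of the two corresponding minima is at least $\ell/2$. Therefore $|ac|+|bd|\le|ab|+|cd|+2\ell/5-\ell/2$, contradicting stability. ∎

## 4 An Algorithm for Permissive Local Search

**Theorem 4.1.** *Permissive LS Euclidean TSP can be solved in $n^{O(\sqrt k)}$ time.*

If all cities are collinear, sorting gives an optimal tour. If $T$ is not 2-optimal, we return a shorter 2-neighbor. So we assume that $T$ is 2-optimal and, by Lemma 3.2, simple.

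### 4.1 Patches

Draw all segments between cities, and let $G_0$ be the resulting plane graph, whose vertices are the cities and the crossing points. Subdivide every edge of $G_0$ once, and add edges to obtain a plane triangulation $G$. It has $N=O(n^4)$ vertices.

A *piece* is a path between two distinct vertices of $G_0$ together with a *multiplicity* $\mu$. There are three kinds:

- a subsegment of an edge of $T$, with $\mu=-1$;
- a subarc of $T$, with $\mu=0$;
- a straight segment in $G_0$, with $\mu\in\{1,2\}$.

The *cost* of a piece is $\mu$ times its length. We regard pieces as paths in $G$, so each has an inner vertex. There are $O(N^2)$ pieces. A set of pieces is *plane* if no inner vertex of one piece lies on another. With respect to a set of pieces, a vertex is *even* if the multiplicities of the pieces ending there have an even sum.

**Definition 4.2.** A *patch* is a plane set of pieces in which all endpoints are even and are connected to each other by the pieces with $\mu\ge0$.

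A piece with $\mu=0$ changes nothing. It certifies that an arc of $T$ is left intact.

**Lemma 4.3.** *Given a patch of negative cost, one can compute a tour shorter than $T$ in polynomial time.*

*Proof.* View $T$ as a subgraph of $G_0$ and add $\mu$ copies of each piece. The pieces are edge-disjoint, so this gives a multigraph $M$ with $\|M\|<\|T\|$. All its degrees are even. It contains every piece with $\mu\ge0$, so all endpoints lie in one component $M_0$.

Some piece has $\mu=-1$. Since $T$ is simple, no city is an inner vertex of such a piece. Hence we can walk from any city along $T$, staying in $M$, until we first reach an endpoint of such a piece. Thus $M_0$ contains all cities, and Observation 3.1 applies. ∎

**Lemma 4.4.** *If $T$ is not $k$-optimal, then there is a patch of negative cost with $O(k)$ pieces.*

*Proof.* Let $T'$ be a shortest $k$-neighbor of $T$. Set $A:=T'\setminus T$ and $R:=T\setminus T'$. The set $R$ is stable because $T$ is 2-optimal. The set $A$, directed along $T'$, is stable because a 2-Opt move on two edges of $A$ gives another $k$-neighbor of $T$. Charge each intersecting pair in $A\cup R$ to its shorter segment. By Lemma 3.3, there are at most $240k$ such pairs.

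Let $U$ be the point set covered by $A$. Every city has the same degree in $A$ and in $R$, so the paths of $T\cap T'$ end in $U$. Removing $U$ from these paths therefore leaves open arcs of $T$ with both ends in $U$. These arcs together with $U$ cover $T'$ and form a connected set. As $U$ has at most $k$ components, fewer than $k$ arcs suffice to connect them. Choose a minimal such set of arcs and call its members *connectors*.

Let $V$ consist of the endpoints of $A$, the ends of the connectors, and all points in which two nonparallel segments of $A\cup R$ meet. Then $|V|=O(k)$. Moreover, $V\subseteq U$, because edges of $R$ meet only in endpoints.

The points of $V$ cut the union of $A\cup R$ into interior-disjoint segments. By planarity, there are $O(k)$ of them. For each, let $\nu\ge-1$ be the number of edges of $A$ covering it minus the number of edges of $R$ covering it. If $\nu\le0$, then the segment lies on $T$, and we make it a piece with $\mu=\nu$. Otherwise, we make it a piece with the $\mu\in\{1,2\}$ that has the parity of $\nu$. Finally, we add the connectors as pieces with $\mu=0$.

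This set is plane, since $T$ is simple and the open connectors avoid $U$. All endpoints are even, since the degrees in $A$ and $R$ agree. The pieces with $\mu\ge0$ cover $U$ and the connectors, so they connect $V$. The cost is at most $\|A\|-\|R\|<0$. ∎

### 4.2 Separators

We need separators for an unknown patch that come from a small known family. The following is a variant of the Voronoi separators of Marx and Pilipczuk [16], with a direct proof.

Give the $i$th edge of $G$ the auxiliary length $2^i$, so that distinct nontrivial paths have distinct lengths. Call a path *canonical* if it is the shortest path between its ends for these lengths. There are at most $N^2$ canonical paths.

**Lemma 4.5.** *Consider $s\ge3$ pairwise disjoint connected vertex sets in $G$, called objects, some of which are marked. One can select $O(\sqrt s)$ objects and $O(\sqrt s)$ canonical paths, with union $S$, such that $S$ avoids all unselected objects and each component of $G-S$ contains at most $2/3$ of the marked objects.*

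*Proof.* For each vertex $v$, let $\pi_v$ be its shortest path to the union of the objects. This path is canonical. Fix a spanning tree of each object. These trees and the paths $\pi_v$ form a spanning forest of $G$ with one tree per object.

Contract each tree of this forest. The result is a connected plane multigraph $M$ with $s$ vertices whose faces have length at most three. While some face has length at most two, delete one of its edges. Since $s\ge3$, this edge separates two faces, and the merged face again has length at most three. In the end all faces have length three, so $M$ has $O(s)$ edges and faces.

Let $H$ be the incidence graph of the vertices, edges, and faces of $M$. It is planar and has $O(s)$ nodes. Give weight one to the marked objects and zero to all other nodes, and take a planar separator $W$ of $H$. Let $M'$ consist of the vertices and edges of $M$ that belong to $W$ or lie on the boundary of a member of $W$. It has size $O(\sqrt s)$. Each face in $W$ is a face of $M'$ containing no vertex. Every other face of $M'$ is a connected union of vertices, edges, and faces of $M$ outside $W$. Hence each face of $M'$ contains at most $2/3$ of the marked objects.

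Select the objects in $M'$. For each edge $uv$ of $G$ that survives in $M'$, select $\pi_u$ and $\pi_v$. These paths lie in the trees of selected objects. Let $G'$ consist of the spanning trees of the selected objects, the selected paths, and the edges of $M'$. It arises from $M'$ by undoing the contractions and deleting pendant subtrees. Thus its faces separate the unselected objects exactly as those of $M'$ do. Each component of $G-S$ lies in one face of $G'$, which proves the lemma. ∎

### 4.3 A Dynamic Programming Algorithm

Let $B$ be a vertex set. A *$B$-patch* is a plane set of pieces with no inner vertex in $B$ such that every endpoint outside $B$ is even and is connected to $B$ by pieces with $\mu\ge0$. Its *signature* records which vertices of $B$ are even and which pairs of them are connected by pieces with $\mu\ge0$. The number of odd vertices is always even, so every $\{b\}$-patch is a patch.

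*Proof of Theorem 4.1.* We describe a procedure $\mathrm{Solve}(\mathcal X,B,q)$, where $\mathcal X$ is a set of pieces. For each signature, it returns at most one $B$-patch in $\mathcal X$ with this signature. It guarantees that, whenever there is such a $B$-patch with at most $q$ pieces, it returns one that is no more expensive. By Lemmas 4.3 and 4.4, it suffices to call the procedure with all pieces, some $q=O(k)$, and $B=\{b\}$ for each vertex $b$ of $G_0$.

For $q=0$, return the empty set. Otherwise, try every choice of

- a set $B'\supseteq B$ with $O(\sqrt q)$ additional vertices,
- a $B'$-patch $Q\subseteq\mathcal X$ with $O(\sqrt q)$ pieces, all of whose endpoints are in $B'$, and
- $O(\sqrt q)$ canonical paths.

Let $S$ consist of $B'$ and all vertices of $Q$ and of the paths. Keep those pieces of $\mathcal X$ that meet $S$ only in endpoints belonging to $B'$. The vertices of a kept piece outside $B'$ lie in a single component $C$ of $G-S$. Let $\mathcal X_C$ be the set of kept pieces belonging to $C$, and call $\mathrm{Solve}(\mathcal X_C,B',\lfloor2q/3\rfloor)$ for each $C$.

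The set $Q$ and the solutions for different components share only vertices of $B'$. Hence their union is a $B'$-patch, and its signature is obtained by adding parities and joining partitions. Processing the components one by one, compute a cheapest such union for each signature. Retain the signatures in which every vertex of $B'\setminus B$ is even and connected to $B$. The corresponding unions are $B$-patches. For each signature on $B$, return the cheapest one found over all choices.

*Correctness.* Let $X\subseteq\mathcal X$ be a $B$-patch with at most $q$ pieces; the empty case is immediate. Apply Lemma 4.5 with the following at most $3q$ objects: the interiors of the pieces, which are marked, and their endpoints as singletons. Let $Q$ contain the pieces whose interiors are selected. Let $B'$ consist of $B$, the selected singletons, and the endpoints of $Q$. Together with the selected paths, this is one of the choices we try.

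For this choice, every piece of $X\setminus Q$ is kept, because the paths avoid unselected objects. Each set $X\cap\mathcal X_C$ is a $B'$-patch with at most $2q/3$ pieces. Also, every vertex of $B'\setminus B$ is an endpoint of $X$, so it is even and connected to $B$. By induction, the procedure finds a $B$-patch with the signature of $X$ and at most its cost.

*Running time.* The sum of $\sqrt q$ along any branch of the recursion is a geometric series bounded by $O(\sqrt k)$. Thus $|B|=O(\sqrt k)$ throughout, and there are $N^{O(\sqrt k)}$ signatures. A call with parameter $q$ makes $N^{O(\sqrt q)}$ recursive calls. Hence there are $N^{O(\sqrt k)}$ calls in total, each with $N^{O(\sqrt k)}$ work of its own. ∎

**Bit Complexity.** Suppose that the coordinates are $\beta$-bit integers. The gain of a $k$-neighbor is a signed sum of at most $2k$ square roots of integers. If it is nonzero, then its norm is a nonzero integer, so the gain is at least $2^{-2^{O(k)}\beta}$. It therefore suffices to round all costs upwards to $2^{O(k)}\beta$ bits. The running time on a Turing machine is $2^{O(k)}\cdot n^{O(\sqrt k)}\cdot\beta^{O(1)}$.

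## 5 Lower Bounds

We first show that dense chains of cities behave like continuous curves. We then describe the geometry shared by both reductions.

### 5.1 Frames

A *frame* is a cycle $\Gamma$ in the square grid on $\mathbb Z^2$ together with pairwise vertex-disjoint horizontal subpaths, the *gaps*. The ends of the gaps are the *terminals*. Deleting the interiors of the gaps from $\Gamma$ leaves the *solid part* $C$.

Let $L$ be the length of $\Gamma$ and $z:=(1400L^2)^2$. The cities of the frame are the points of $C$ with coordinates in $\frac1z\mathbb Z$. A *step* is a segment of $C$ between consecutive cities. The tour $T$ of the frame consists of all steps and all gaps. After translating and scaling by $z$, this instance has integer coordinates, and both its size and its coordinates are polynomial in $L$.

A *completion* is a finite set of polygonal walks whose union with $C$ is connected, such that each walk is either closed or joins two terminals, and each terminal is the end of exactly one open walk. Its *excess* is its total length minus the total length of the gaps. It is *trivial* if each open walk joins the two ends of a gap.

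**Lemma 5.1.** *Every tour $T'$ shorter than $T$ yields a nontrivial completion of excess less than $0.01$. Each gap that is an edge of $T'$ is one of its walks. If $T'$ contains all steps, then the walks are exactly the other edges of $T'$.*

*Proof.* Call an edge of $T'$ *flat* if it lies within one grid edge of $C$, and a *jump* otherwise. Fewer than $L\sqrt z$ jumps have length at least $1/\sqrt z$. A shorter jump has both ends at distance less than $1/\sqrt z$ from a grid vertex, and there are at most $2L\sqrt z$ such cities. So there are at most $3L\sqrt z$ jumps.

A step is *missed* if no flat edge contains it. The cities between two consecutive missed steps of one grid edge can only be left by a jump. Hence at most $L+6L\sqrt z\le7L\sqrt z$ steps are missed.

Subdivide the flat edges into steps and add two copies of every missed step. This increases the length by at most $\varepsilon:=14L/\sqrt z=1/(100L)$. Now delete one copy of every step. In the remaining multigraph, exactly the terminals have odd degree. Decompose it into walks, first setting aside the gaps that are edges of $T'$. This gives a completion of excess less than $\varepsilon$ with the two stated properties.

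Suppose that it is trivial. Then the walk of a gap of length $\ell$ is shorter than $\ell+\varepsilon$, so it stays at distance less than one from the gap. All cities this close lie on the two grid edges of $C$ at the ends of the gap. The walk must pass from one of these edges to the other, so it contains a jump of length at least $\ell$. Thus $T'$ has, for each gap, a distinct edge that is at least as long. Its remaining edges are at least as long as steps, so $\|T'\|\ge\|T\|$, a contradiction. ∎

### 5.2 Row Frames

The *loss* of a walk from $p$ to $q$ is its length minus $q_x-p_x$. Loss is additive under concatenation and is at least $\lambda(q-p)$, where $\lambda(x,y):=\sqrt{x^2+y^2}-x\ge0$. We use three elementary bounds:
$$\lambda(x,y)\le \frac{y^2}{2x}\ \text{ if }x>0,\qquad\lambda(x,y)\ge-2x,\qquad\lambda(x,y)\ge \frac s3\ \text{ if }|x|\le s\le|y|.\tag{1}$$

**Definition 5.2.** A *row frame* has one long gap $ab$ and $M\ge1$ gaps of unit length, and satisfies the following.

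1. There are $g$ *boxes* $[x_i,x_i+w]\times[0,Y]$ with $w\ge6M+6$. Consecutive boxes are at distance at least $100gY^2$.
2. Each unit gap lies in a box, at a height that is a multiple of $w$. Any two unit gaps have horizontal distance at least two. The gaps of a box at one height form a *row*, and all rows of a box have the same size. A *selection* consists of one row from each box that has a row. Let $m$ be the number of gaps in a selection.
3. There is a square $K=[-\rho,\rho]^2$ containing all boxes such that $\lambda(p-a)$ and $\lambda(b-p)$ lie in $[m-0.02,\,m-0.01]$ for all $p\in K$.

For any square containing the boxes, Condition 3 is met by
$$a=(-D,h),\qquad b=(D,h),\qquad h=10^4m\rho,\qquad D=\lfloor h^2/(2m-0.03)\rfloor.$$
To see this, write $\lambda=y^2/(2x+\lambda)$ and note that $\rho\ge m$. Up to relative errors of $3\cdot10^{-4}/m$, the numerator is $h^2$ and the denominator is $h^2/(m-0.015)$.

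Consider a polygonal path from $a$ to $b$ that visits the boxes from left to right, runs horizontally to the right within each box, and is straight in between. By (1) and Conditions 1 and 3, its loss is at most $2m-0.015$. Suppose that it traverses the gaps of a selection. Replace these gaps and $ab$ in $T$ by the other segments of the path. This changes the length by the loss minus $2m$, so

$$\text{the resulting multigraph has length at most }\|T\|-0.015.\tag{2}$$

The next lemma says that this is essentially the only way to save length.

**Lemma 5.3.** *For every nontrivial completion of a row frame with excess less than $0.01$, there is a selection with the following properties.*

- *(a) Some open walks alternate with the selected gaps to form a walk from $a$ to $b$, the* line. *It visits the selected terminals from left to right.*
- *(b) Every subwalk of the line with both ends in $K$ has loss less than $0.05$.*
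- *(c) Every other open walk joins the two ends of a unit gap and is shorter than $1.05$. The closed walks have total length less than $0.05$.*

*Proof.* The open walks and the gaps form alternating cycles. Split the excess into the contributions of these cycles and of the closed walks. A cycle with a single gap contributes at least zero. A cycle with $t\ge2$ unit gaps and no long gap contributes at least $2t-t\ge2$.

The cycle through $ab$ gives a walk from $a$ to $b$ through some number $t$ of unit gaps. It contributes the loss of this walk minus $2t$. We have $t\ge1$, since otherwise all contributions are nonnegative and, by nontriviality, one is at least two.

The loss is thus less than $2M+1$. By (1), visiting two rows of one box incurs a loss of at least $w/3\ge2M+2$. So the walk visits at most one row per box, and $t\le m$.

Let $\xi$ be the loss of any subwalk with both ends in $K$. By Condition 3, the cycle contributes at least $2(m-t)-0.04+\xi$. Hence $t=m$, and $\xi$ plus all other contributions is less than $0.05$. This proves (b) and (c). Moving left from one terminal to another has loss at least two by (1), which proves (a). ∎

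### 5.3 Permissive Local Search

**Theorem 5.4.** *It is W[1]-hard with respect to $k$ to distinguish instances in which $T$ has a shorter $k$-neighbor from instances in which $T$ is an optimal tour. Unless the ETH fails, this cannot be done in $f(k)\cdot n^{o(\sqrt k)}$ time for any computable $f$. Both statements hold for integer coordinates bounded by a polynomial in $n$. In particular, they apply to the strict and the permissive problem.*

*Proof.* We reduce from Grid Tiling with $\le$, where $\kappa\ge2$. Color the cells black and white like a chessboard. A *link* is a pair $e=\{u,v\}$ of neighboring cells, with $u$ black and $v$ white. Its constraint has the form $t_e(s_u)\le t_e(s_v)$, where $t_e(s)\in[n_0]$ is a coordinate of $s$ or its reflection.

The idea is that selecting a row cuts some long loops, called fingers, off the tour. The line can reconnect them only by touching their tips. It can touch both fingers of a link exactly when the constraint of that link holds.

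*Order of the boxes.* There is one box for each cell and one for each link. The cells $(p,q)$ with $p+q=i$ form the $i$th diagonal. The links between two consecutive diagonals form a zigzag path, which we call a layer. List the links layer by layer, traversing consecutive layers in opposite directions. Insert each cell just before its first link.

Two cells of the same color have links that are nested or lie in disjoint stretches of this list. We can therefore draw noncrossing arcs from the white cells to their links below the list, and from the black cells to their links above it. Place the boxes in this order, with the minimum spacing allowed by Definition 5.2.

*The frame.* There will be $M=2\sum_u\deg(u)|S_u|$ unit gaps. Let $w$ be a sufficiently large constant multiple of $M$, and let $Y:=(n_0^2+1)w$. For each cell $u$, give the elements $s\in S_u$ distinct heights $y(s)\in\{w,2w,\dots,n_0^2w\}$. Let $Z\ge Y$ be the total width from the first box to the last.

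The cycle $\Gamma$ contains a *lower curve* along $y=0$ and an *upper curve* along $y=Y$. Inside the boxes, the curves make excursions to heights between $1$ and $Y-1$. Different excursions use ranges of columns that are at least two apart. We describe the excursions for a white cell $v$. For black cells, exchange up and down and exchange the two curves, keeping the heights $y(s)$ and $t_e(s)w$.

- **Ports.** The box of $v$ has a *port* for each link $e$ of $v$. The port consists of one excursion of the lower curve for each $s\in S_v$, using five columns $x,\dots,x+4$. The curve rises in column $x$ to height $y(s)$ and crosses a gap to column $x+1$. It then follows a *finger* to $(x+3,y(s))$, crosses a second gap to column $x+4$, and descends.
- **Fingers.** The finger has no gaps. Its two strands descend in columns $x+1$ and $x+3$ and run right to the box of $e$. There they rise in two adjacent columns to height $t_e(s)w$, where they are joined. A strand connecting columns $c<c'$ runs at height $-Z-(c'-c)$.
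- **Caps.** In the box of $e$, the lower curve makes an excursion to height $Y-1$ that passes over the tips of all white fingers.
- **Teeth.** Before, between, and after the ports of $v$, the *upper* curve descends to height $1$ and returns in the next column.

Since the arcs do not cross, we can order the ports and finger tips so that the intervals $[c,c']$ on each side are nested or disjoint. Then all strands are disjoint.

Let $K$ contain everything constructed so far, and choose $a$ and $b$ as after Definition 5.2. Join the right ends of the two curves by a vertical segment. Join the left end of the lower curve to $a$ by going left and then up. Join the left end of the upper curve to $b$ by going up past all strands, then right, then up.

This is a row frame of polynomial size. Its selections correspond to the choices of one $s_u\in S_u$ for each cell. Set $k:=27\kappa^2$.

$(\Rightarrow)$ Suppose that $(s_u)$ is a solution. Take a path from $a$ to $b$ as in (2). In the box of a cell $u$, it runs at height $y(s_u)$, traverses the selected gaps, and has one vertex on each tooth. In the box of a link $e=\{u,v\}$, it runs at height $t_e(s_u)w\le t_e(s_v)w$ and has one vertex on each of the two selected fingers. All these vertices are cities. Let $F$ be the multigraph from (2). Its degrees are even.

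Delete the selected gaps from the path. Call a remaining part *private* if it joins two gaps of the same port, and *public* otherwise. The public parts before and after a port visit teeth of the same box. These teeth are connected by a curve that has no gap in this box. Hence all public parts lie in one component of $F$.

Each selected finger meets a public part in the box of its link, and each private part is attached to such a finger. Every other path of $T$ between removed edges ends on a public part. So $F$ is connected.

It misses at most $8\kappa^2+1$ edges of $T$ and has at most $9\kappa^2$ vertices of degree four. By Observation 3.1, $T$ has a shorter $k$-neighbor.

$(\Leftarrow)$ Suppose that some tour is shorter than $T$. Take the completion from Lemma 5.1. Splice every closed walk that meets another walk into that walk. By Lemma 5.3(c), a remaining closed walk meets only one component of $C$, so we can delete it. Now apply Lemma 5.3 to this completion without closed walks, obtaining a selection $(s_u)$ and a line.

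Let $\Phi$ be the selected finger of a white cell $v$ and a link $e$, with ends $(x+1,y)$ and $(x+3,y)$. One walk $W$ of the line joins these ends. By (b), it is shorter than $2.05$, so it stays within distance $1/4$ of the segment between them. By (c), the walks outside the line stay within distance $1/4$ of their unselected gaps. Thus $\Phi\cup W$ meets no other component of $C$ and no walk outside the line. By connectivity, another walk of the line meets $\Phi\cup W$, say in a point $p\in K$.

This walk comes before $(x,y)$ or after $(x+4,y)$ on the line. By (b) and (1), $p_x<x+0.025$ or $p_x>x+3.975$. So $p$ lies neither on $W$ nor on the strands in columns $x+1$ and $x+3$. Moreover, $p_y>-Z$, since otherwise the subwalk between $p$ and $(x,y)$ would have loss at least $Z/3$. Hence $p$ lies in the columns of the box of $e$, at height at most $t_e(s_v)w$.

Symmetrically, the line has a point in these columns at height at least $t_e(s_u)w$, where $u$ is the black cell of $e$. If $t_e(s_u)>t_e(s_v)$, then the subwalk between these two points has loss at least $w/3$, contradicting (b). So $(s_u)$ is a solution. Since $k=O(\kappa^2)$, the theorem follows. ∎

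### 5.4 Strict Local Search

A strict algorithm cannot afford the additional changes needed to merge cycles at crossings. We can thus let the line cross the tour freely, which removes the restriction to planar constraints.

**Theorem 5.5.** *Unless the ETH fails, LS Euclidean TSP cannot be solved in $f(k)\cdot n^{o(k/\log k)}$ time for any computable $f$, even for integer coordinates bounded by a polynomial in $n$.*

*Proof.* We reduce from Partitioned Subgraph Isomorphism. We may assume that $H$ has no isolated vertices and that $G$ has an edge between $V_i$ and $V_j$ for every $ij\in E(H)$.

There is a box for each vertex $i$ of $H$, with one row for each vertex in $V_i$. There is also a box for each edge $ij$ of $H$, with one row for each edge of $G$ between $V_i$ and $V_j$. Each of the $2\ell$ incidences $(i,ij)$ is a *constraint* between the two corresponding boxes. For this constraint, the *label* of a row in either box is its vertex in $V_i$. Order the labels arbitrarily. The solutions correspond to the selections in which the two labels agree for every constraint.

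*Gaps.* For each constraint, every row of its first box gets four consecutive gaps $u_1,\dots,u_4$, from left to right. Every row of its second box gets four consecutive gaps $v_1,\dots,v_4$. Thus $m=16\ell$, and we set $k:=m+1$.

Starting at $b$ and ending at $a$, the tour will traverse every unit gap from right to left. It handles the constraints one after another. For each constraint, it visits

1. all gaps $u_1$ and $v_2$, sorted by label, with $u_1$ first in case of ties;
2. all gaps $u_2$, and then all gaps $v_1$;
3. all gaps $v_3$ and $u_4$, sorted by label, with $v_3$ first in case of ties;
4. all gaps $v_4$, and then all gaps $u_3$.

*The frame.* Number the $M$ unit gaps in this order. Place them in boxes of width $w=O(M^2)$ as required by Definition 5.2, at horizontal distance at least $2M$ from each other.

Draw $2M-1$ disjoint $x$-monotone grid paths across all boxes, numbered from bottom to top. In the columns of the $j$th gap, they run horizontally at consecutive heights, and path $2j-1$ contains that gap. Between two gaps, shift the bundle up or down using one vertical segment per path, in staggered columns. Join consecutive paths alternately at their left and right ends. Connect the right end of the first path to $b$ and the left end of the last path to $a$. This is a row frame of polynomial size with the prescribed order.

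*Selections.* For a selection, let $F$ be the 2-regular graph obtained from $T$ by removing $ab$ and the selected gaps, and joining $a$, the selected gaps, and $b$ from left to right. By (2), $F$ is shorter than $T$. We claim that $F$ is a tour if and only if all labels agree.

Write $x^-$ and $x^+$ for the left and right end of a selected gap $x$. Write $\to$ for a path of $T$, which leads from $x^-$ to the right end of the next selected gap in tour order. Write $\Rightarrow$ for a new edge.

If the two labels of a constraint agree, its selected gaps appear on $T$ in the order $u_1,v_2,u_2,v_1,v_3,u_4,v_4,u_3$. Their 16 terminals are then covered by three paths of $F$:
$$
\begin{aligned}
&u_1^-\to v_2^+\Rightarrow v_3^-\to u_4^+,\\
&v_1^-\to v_3^+\Rightarrow v_4^-\to u_3^+\Rightarrow u_4^-\to v_4^+,\\
&u_1^+\Rightarrow u_2^-\to v_1^+\Rightarrow v_2^-\to u_2^+\Rightarrow u_3^-.
\end{aligned}
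$$
The first two paths cross the two blocks of four gaps from left to right. The third leads from the point where $T$ enters the constraint to the point where it leaves. If all labels agree, the first two kinds of paths combine into one path from $a$ to $b$, and the third kind into one path from $b$ to $a$. So $F$ is a tour.

If the two labels differ, then $v_2$ precedes $u_1$ or $u_4$ precedes $v_3$. Accordingly, $F$ contains one of the subtours
$$v_2^-\to u_1^+\Rightarrow u_2^-\to v_1^+\Rightarrow v_2^-\qquad\text{and}\qquad u_4^-\to v_3^+\Rightarrow v_4^-\to u_3^+\Rightarrow u_4^-.$$
This proves the claim.

$(\Rightarrow)$ A solution gives a selection for which $F$ is a shorter $k$-neighbor of $T$.

$(\Leftarrow)$ Let $T'$ be a shorter $k$-neighbor of $T$. Lemmas 5.1 and 5.3 give a selection such that neither $ab$ nor any selected gap is an edge of $T'$. These are already $k$ edges, so $T'$ contains all other edges of $T$. By Lemma 5.1, the walks of the completion are then single edges, and hence $T'=F$. By the claim, the selection is a solution. Since $k=16\ell+1$, the theorem follows. ∎

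## 6 Conclusion

Searching the $k$-Opt neighborhood in the Euclidean plane is W[1]-hard, whether or not the algorithm has to stay inside the neighborhood. Allowing it to leave, however, reduces the exponent from at least order $k/\log k$ to order $\sqrt k$, and assuming the ETH no further reduction is possible.

Several questions remain. First, the exponent for the strict problem lies between $k/\log k$ and $k$, as it does for general metrics. Second, our separation of strict and permissive search concerns the exponent of $n$. It would be interesting to find geometric parameters $\ell$ that give running times $\ell^{g(k)}\cdot n^{O(1)}$ in the sense of [12], perhaps only for the permissive problem. Finally, crossings also give free connections in other network design problems in the plane, such as Steiner Tree, so patches may be useful for their local search versions.

## References

1. M. de Berg, K. Buchin, B. M. P. Jansen, G. J. Woeginger. Fine-grained complexity analysis of two classic TSP variants. *ACM Trans. Algorithms* 17(1), 2021.
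2. É. Bonnet, Y. Iwata, B. M. P. Jansen, Ł. Kowalik. Fine-grained complexity of $k$-OPT in bounded-degree graphs for solving TSP. *ESA*, 2019.
3. B. Chandra, H. Karloff, C. Tovey. New results on the old $k$-opt algorithm for the traveling salesman problem. *SIAM J. Comput.* 28(6), 1999.
4. M. Cygan et al. *Parameterized Algorithms*, Chapter 14. Springer, 2015.
5. M. Cygan, Ł. Kowalik, A. Socała. Improving TSP tours using dynamic programming over tree decompositions. *ACM Trans. Algorithms* 15(4), 2019.
6. M. Englert, H. Röglin, B. Vöcking. Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. *Algorithmica* 68(1), 2014.
7. M. R. Fellows, F. V. Fomin, D. Lokshtanov, F. Rosamond, S. Saurabh, Y. Villanger. Local search: Is brute-force avoidable? *J. Comput. Syst. Sci.* 78(3), 2012.
8. M. M. Flood. The traveling-salesman problem. *Oper. Res.* 4(1), 1956.
9. S. Gaspers, E. J. Kim, S. Ordyniak, S. Saurabh, S. Szeider. Don't be strict in local search! *AAAI*, 2012.
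10. J. Guo, S. Hartung, R. Niedermeier, O. Suchý. The parameterized complexity of local search for TSP, more refined. *Algorithmica* 67(1), 2013.
11. S. Heimann, H. P. Hoang, S. Hougardy. Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment. arXiv:2610.31513, 2026.
12. C. Komusiewicz, N. Morawietz. Parameterized local search for Vertex Cover: When only the search radius is crucial. arXiv:2605.07941, 2026.
13. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36(2), 1979.
14. D. Marx. Searching the $k$-change neighborhood for TSP is W[1]-hard. *Oper. Res. Lett.* 36(1), 2008.
15. D. Marx. Can you beat treewidth? *Theory Comput.* 6, 2010.
16. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. *ACM Trans. Algorithms* 18(2), 2022.
17. D. Marx, I. Schlotter. Stable assignment with couples: Parameterized complexity and local search. *Discrete Optim.* 8(1), 2011.
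18. D. Marx, A. Sidiropoulos. The limited blessing of low dimensionality: When $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. *SoCG*, 2014.
19. C. H. Papadimitriou. The Euclidean travelling salesman problem is NP-complete. *Theor. Comput. Sci.* 4(3), 1977.
20. W. D. Smith, N. C. Wormald. Geometric separator theorems and applications. *FOCS*, 1998.
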